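# The Feedback Cost of Base Station Cooperation Without Data Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Base stations that exchange channel state information (CSI), but not user data, can suppress interference if the users describe their channels well enough. Feedback rates that suffice are known for particular precoders and quantizers. In this paper, the rate that is necessary is determined for large networks, with no restriction on the code or the quantizer. The system has $K$ fully connected cells with fast Rayleigh fading, $N_t$ antennas per base station, and single-antenna users that encode their channels separately. Let the users feed back a total of $B\log P$ bits per channel use at signal-to-noise ratio $P$. To leading order in $K$, a sum of $D$ degrees of freedom requires $B=4D^2$ when $D\le K/2$, and $B=K^2D/(K-D)$ when $K/2\le D\le KN_t/(N_t+1)$. Interference alignment on a subset of the users and antennas attains these values. If each user must be served by its own base station, the result remains exact for $D\le K/2$ and holds within 7.2% elsewhere. In that case it is also shown that, with $N_t\ge K$, all $K$ degrees of freedom cost exactly $B=K(K-1)^2$.

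## I. Introduction

Cooperation among base stations draws on two limited resources, the backhaul and the feedback channel. Sharing user data turns a cluster into one large transmitter, at a high cost in backhaul. Sharing only CSI is much cheaper, but each user must then describe its interfering channels. The basic questions for this architecture are how many feedback bits a given sum-rate requires and which channels should receive them.

Bhagavatula and Heath studied these questions for beamforming with random vector quantization. They divided a fixed number of bits between a desired channel and one interferer [1], and later among several interferers [2]. With data sharing, Jindal showed that zero forcing supports $D$ streams with $D(D-1)\log P$ bits [3]. Each of these results evaluates one transmission strategy.

Interference alignment provides a number of degrees of freedom (DoF) proportional to $K$ without data sharing [4]–[6]. Its DoF survive quantization if the feedback rate grows fast enough with $\log P$ [7]–[9]. Rao, Ruan and Lau reduced the feedback dimension within a family of linear alignment designs [10]. These results leave open whether another code or quantizer could use far fewer bits.

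Converses are scarcer. Caire, Jindal and Shamai studied the CSI accuracy needed for full multiplexing gain in the broadcast channel [11]. The closest earlier result is the aligned image set bound of Davoodi and Jafar [12], which applies to arbitrary codes when the channel has a bounded conditional density. It is tight for two users. For many users it forces the total feedback to grow only linearly in $D$, while the known schemes use at least a quadratic amount.

In this paper, we close this gap, including the leading constant. The main contributions are as follows.

- We prove an upper bound on the sum DoF that holds for all codes and all feedback functions, including nonlinear codes and quantizers that act on a user's whole channel sequence.
- We show that the bound is asymptotically tight. This gives the feedback–DoF tradeoff of large networks and an optimal allocation of the bits. It also shows that data sharing reduces the required feedback by a factor of at least four.
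- We find the exact cost of interference-free DoF with large arrays. Interference nulling is optimal there, and its cost is cubic in $K$.

Several ideas in the proof have earlier sources. Signals are split into digits as in [13]. Our collision identity is an entropic form of the counting in [12] and of Kaufman's proof of the projection theorem [14]. Optimizing over scales is familiar from multiscale projection arguments such as [15]. Rebuilding the input from several receivers' outputs is in the spirit of compound channel bounds [16]. The new step is to use the fact that the channels of other users are independent of any one user's quantization cell.

Section II gives the system model, and Section III describes the achievable strategies. Section IV develops the converse. Section V derives the optimal tradeoff, Section VI compares the costs numerically, and Section VII concludes. The proofs are in Appendices A–E.

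**Notation:** Logarithms are to base two, $H$ denotes entropy, and $I$ denotes mutual information. A signal written without its time index stands for the whole sequence. We write $x^+=\max(x,0)$, and $\|\cdot\|_\infty$ is the largest real or imaginary part in absolute value.

## II. System Model

There are $K$ base stations with $N_t$ antennas each, and $K$ single-antenna users. Let $L=KN_t$. In slot $t=1,\dots,n$, user $k$ receives

$$y_k(t)=s_k(t)+z_k(t),\qquad s_k(t)=\mathbf h_k^T(t)\mathbf x(t)=\sum_{j=1}^K\mathbf h_{kj}^T(t)\mathbf x_j(t).$$

All channel entries and noise samples are independent $\mathcal{CN}(0,1)$ variables. Each base station has average power at most $P$.

User $k$ forms its feedback $F_k$ from its own channel sequence $\mathbf h_k$, possibly with private randomness. The map is otherwise arbitrary and may be noncausal. The backhaul delivers $F=(F_1,\dots,F_K)$ to all base stations.

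Base station $j$ holds a message $W_{kj}$ for each user $k$. The messages are uniform, mutually independent, and independent of the channels and feedback. The signal $\mathbf x_j$ is a function of $F$ and the messages held at base station $j$. We call this *flexible association*. Under *fixed association*, as in [1], [2], only the messages $W_{kk}$ are present. Write $W_k=(W_{kj})_j$ and $W=(W_k)_k$. User $k$ decodes $W_k$ from $y_k$ and $C=(\mathbf h_1,\dots,\mathbf h_K,F)$.

A pair $(B,D)$ is achievable if there are codes indexed by $P$, of any lengths $n=n(P)$, whose error probability vanishes as $P\to\infty$ and for which

$$\liminf_{P\to\infty}\frac{H(W)}{n\log P}\ge D,\qquad \limsup_{P\to\infty}\frac{\sum_kI(\mathbf h_k;F_k)}{n\log P}\le B .$$

The second condition holds whenever the users send a total of $B\log P$ bits per slot. Let $D_K(B)$ be the supremum of the achievable $D$.

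## III. Nulling and Alignment Using Limited Feedback

The strategies below are interference nulling [2] and the alignment schemes of [4]–[6], applied to part of the network. They use only zero-delay scalar quantization.

**Lemma 1.** *Let $2\le K'\le K$, $1\le R\le N_t$ and $1\le M\le L$. In each case below, $D_K(B)\ge D$.*

*(a) Fixed association, $K'\le N_t$: $B=K'(K'-1)^2$ and $D=K'$.*

*(b) Fixed association: $B=K'((K'-1)R-1)$ and $D=K'R/(R+1)$.*

*(c) Flexible association: $B=K(M-1)$ and $D=MK/(M+K-1)$.*

*Proof:* See Appendix A.

## IV. Bounding the Sum DoF for Arbitrary Feedback

We first describe the idea informally. Suppose that $w$ users listen, that each has described $\theta w$ channel coefficients, and that interference fills a fraction $\rho$ of each receiver's signal space. Then $D\le w(1-\rho)$. We will show that about $\theta w$ interference signals suffice to rebuild the transmitted signal, so that $D\le\theta w\rho$. Hence $D\le w\theta/(1+\theta)$, at a cost of $B=\theta w^2$. For a general code, all these quantities vary with time and signal level. This section defines them for such a code, under flexible association.

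### A. Signal Levels and Labels

Fix integers $q,r\ge2$ and set

$$Q=\lceil P^{1/(2q)}\rceil,\qquad \lambda=2\log Q,\qquad \Omega=nq\lambda,\qquad \kappa=q^{-1/2}.$$

Thus $\Omega/(n\log P)\to1$. The value of $z$ *at level* $\ell$ is $[z]_\ell=\lfloor Q^{-\ell}z\rfloor$, with the floor applied to every real and imaginary part. Moving down one level reveals at most $\lambda$ bits per complex entry. Levels may vary with $t$, and for a sequence of levels we write $|a|=\sum_ta_t$.

A *position* is a pair $p=(t,\ell)$ with $0\le\ell<q$. The *upper set* with boundary $a\in\{0,\dots,q\}^n$ is $\mathcal A=\{(t,\ell):\ell\ge a_t\}$, and we write $z_{\mathcal A}=[z]_a$. Levels may be random, in which case they are counted as part of the quantized variable.

A *label* is a discrete variable with entropy $O(n)$. The constant may depend on $K,N_t,r,q$, but not on $P$ or $n$. Every random boundary is a label. We use three facts repeatedly.

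- **(F1)** Inserting a label anywhere in an entropy or a mutual information changes it by $O(n)$.
- **(F2)** If $|z(t)-z'(t)|\le c_tQ^{a_t}$ and $\mathbb E\sum_t\log(1+c_t)=O(n)$, then $[z]_a-[z']_a$ is a label. This holds because an integer variable $N$ has $H(N)\le2\,\mathbb E\log(1+|N|)+O(1)$. In particular, $[\mathbf x]_q$, $[s_k]_q$ and $[\mathbf h_k]_0$ are labels, and $(\mathbf x_{\mathcal A},C)$ determines $s_{k,\mathcal A}$ up to a label.
- **(F3)** Let $\alpha$ and $\beta$ be independent given $\gamma$, and let $S$ be a label. If $\alpha_0$ is a function of $(\alpha,\gamma,S)$ and $\beta_0$ is a function of $(\beta,\gamma,S)$, then $I(\alpha;\beta|\gamma,\alpha_0,\beta_0,S)\le I(\alpha;\beta|\gamma,S)\le H(S)$.

We write $X\lesssim Y$ if $X\le Y+c\lambda n$, and $X\preceq Y$ if $X\le Y+c\kappa\Omega$, for all large $P$. Here $c$ may depend on $K,N_t,r$ but *not* on $q$. Since $\lambda\to\infty$, the relation $\lesssim$ absorbs all $O(n)$ and $o(n\log P)$ terms. Since $\lambda n=\kappa^2\Omega$, it implies $\preceq$.

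### B. Where a User Listens

Each user has a set of positions that suffices for decoding and in which interference leaves some room.

**Lemma 2.** *For each $k$ we have $H(W_k)\lesssim\Omega$ and $H(W_k|[s_k]_0,C)\lesssim0$. There is a random upper set $\mathcal A_k$, with boundary $J_k$, such that*

$$H(W_k|s_{k,\mathcal A_k},C)\preceq0,\tag{1}$$

*and such that every random upper set $\mathcal A'\subseteq\mathcal A_k$, on any extension of the probability space, satisfies*

$$H(s_{k,\mathcal A_k}|s_{k,\mathcal A'},W_k,C)\lesssim(1-\kappa)\lambda\,\mathbb E|\mathcal A_k\setminus\mathcal A'|.\tag{2}$$

*Proof:* See Appendix B.

Let $w(p)=\#\{k:p\in\mathcal A_k\}$ be the number of listeners at position $p$.

### C. What the Feedback Buys

Let $\theta_m=m/r$ for $m=0,\dots,r^2$. For a random sequence $u$ with $0\le u_t\le q-J_{k,t}$, define

$$\mathcal S_k(u)=\{(t,\ell):J_{k,t}\le\ell<J_{k,t}+u_t\},$$

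$$\Phi_k(u,\theta)=L\lambda\,\mathbb E|u|-H([\mathbf h_k]_{-u}|F_k)-\theta\lambda\,\mathbb E\sum_{p\in\mathcal S_k(u)}w(p).\tag{3}$$

The first two terms measure what $F_k$ reveals about the leading $u$ digits of the channel. For each $k$ and $m\ge1$, choose $u^{k,m}$ within one bit of the supremum of $\Phi_k(\cdot,\theta_m)$. The supremum is over all $u$ jointly distributed with the variables defined so far.

We call $\mathcal S_{k,m}=\mathcal S_k(u^{k,m})$ the *shielded* set and $\mathcal V_{k,m}=\mathcal A_k\setminus\mathcal S_{k,m}$ the *exposed* set. The latter is an upper set. Shielding must be paid for with feedback.

**Lemma 3.** *For each $k$,*

$$\frac\lambda r\sum_{m=1}^{r^2}\mathbb E\sum_{p\in\mathcal S_{k,m}}w(p)\lesssim I(\mathbf h_k;F_k).$$

*Proof:* See Appendix B.

### D. Rebuilding the Transmitted Signal

For each user $k$, partition the base stations into $r$ groups. A *helper* is a pair $i=(k,G)$, where $G$ is one of the groups of user $k$. It *covers* the antennas of $G$. Its vector $\mathbf v_i$ is $\mathbf h_k$ with the other entries set to zero. Its output is $s_i=\mathbf v_i^T\mathbf x$, and it listens on $\mathcal A_i=\mathcal A_k$.

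**Lemma 4.** *Let $g=\lfloor r\ln(rK^2)\rfloor+1$. The partitions can be chosen so that any $g$ distinct helpers leave fewer than $g$ base stations uncovered.*

*Proof:* See Appendix B.

Fix such partitions. For a family $\mathcal I$ of helpers and an index $m$, define the shortfall

$$\eta_t=\Big\lceil\max_\ell\big(\theta_mw(t,\ell)-\#\{i\in\mathcal I:(t,\ell)\in\mathcal A_i\}\big)^+\Big\rceil,\qquad\bar\eta=\frac1n\,\mathbb E\sum_t\eta_t .$$

The following theorem is the central step.

**Theorem 5.** *For every user $k$, index $m\ge1$ and family $\mathcal I$, the exposed set $\mathcal V=\mathcal V_{k,m}$ satisfies*

$$H\big(\mathbf x_{\mathcal V}\,\big|\,(s_{i,\mathcal A_i\cap\mathcal V})_{i\in\mathcal I},C\big)\preceq(gN_t+r+2+\bar\eta)\,\Omega .$$

*Proof:* See Appendix C.

For the families we use, the right side is $o(K)\,\Omega$, while the signal may carry order $K\Omega$ bits. Now define the increasing concave function

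$$\psi(b)=\begin{cases}\sqrt b/2,&0\le b\le1,\\ b/(1+b),&b\ge1.\end{cases}$$

**Theorem 6.** *For all $K$, $N_t$, $B$ and every integer $r\ge2$,*

$$D_K(B)\le K\,\psi\Big(\frac B{K^2}+\frac1r\Big)+\frac{2K}r+r^4\big(gN_t+r+3+\sqrt{rK}\big).$$

*Proof:* See Appendix D.

## V. Optimal Allocation of the Feedback Bits

Combining the two bounds gives the main result.

**Theorem 7.** *Fix $N_t$ and $0<b\le N_t$. Under flexible association,*

$$\lim_{K\to\infty}\frac{D_K(bK^2)}K=\psi(b).$$

*Under fixed association, the same limit holds if $b\le1$ or if $b$ is an integer.*

*Proof:* For the upper bound, let $K\to\infty$ and then $r\to\infty$ in Theorem 6. This also covers fixed association, which is a special case. For $b\le1$, use Lemma 1(b) with $R=1$ and $K'=\lfloor\sqrt b\,K\rfloor$. For integer $b$, use Lemma 1(b) with $R=b$ and $K'=K$. For other $b>1$, use Lemma 1(c) with $M=\lfloor bK\rfloor$. ∎

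Inverting $\psi$ shows that the least feedback for $D=\delta K$ is

$$B=(1+o(1))\begin{cases}4D^2,&0<\delta\le\frac12,\\[3pt] \dfrac{K^2D}{K-D},&\frac12\le\delta\le\frac{N_t}{N_t+1}.\end{cases}\tag{4}$$

The schemes that attain (4) concentrate the bits. When $D\le K/2$, they activate $2D$ cells with one antenna each and spend about $\log P$ bits on every active interfering link. No bits go to desired channels, and extra antennas do not lower the cost. Beyond $K/2$, further bits are used to switch on further antennas.

**Corollary 8.** *Under fixed association, the least feedback for $D=\delta K$, with $\delta\le N_t/(N_t+1)$, is asymptotically between (4) and $8-4\sqrt3<1.072$ times (4).*

*Proof:* Only $\delta>1/2$ remains. Time sharing between $R$ and $R+1$ antennas in Lemma 1(b) gives $b=(R+1)(R+2)\delta-R(R+1)$. The ratio of this value to $\delta/(1-\delta)$ is at most $(R+1)(\sqrt{R+2}-\sqrt R)^2$, which is largest at $R=1$. ∎

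The cost in (4) diverges as $D$ approaches $K$. At that endpoint we can find it exactly for every $K$.

**Theorem 9.** *Under fixed association with $N_t\ge K\ge2$, we have $D_K(B)=K$ if and only if $B\ge K(K-1)^2$.*

*Proof:* See Appendix E.

## VI. Numerical Comparison

The table lists the limiting feedback per link, $B/K^2$, assuming that $N_t$ is large enough for the target $\delta$. All entries come from the formulas above.

| DoF per user $\delta$ | 1/4 | 1/2 | 3/5 | 2/3 | 3/4 | 9/10 |
|---|---|---|---|---|---|---|
| Minimum without data sharing | 0.25 | 1 | 1.5 | 2 | 3 | 9 |
| Achieved with fixed association | 0.25 | 1 | 1.6 | 2 | 3 | 9 |
| Achieved with data sharing [3] | 0.0625 | 0.25 | 0.36 | 0.44 | 0.56 | 0.81 |

Data sharing saves a factor of at least four throughout. At $D=K$ with fixed association, Theorem 9 and [3] show that it saves a factor of at least $K-1$.

## VII. Conclusion

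We determined, to leading order in the network size, how much CSI feedback is needed when base stations do not share data. The cost is $4D^2\log P$ bits up to half a degree of freedom per user, and it diverges as the interference-free limit is approached. Alignment on a subset of the network is asymptotically optimal among all codes and all separate feedback encoders.

The results are high-SNR statements for fading that changes in every slot. They do not cover block-constant fading, feedback of received signals, or a feedback encoder that sees several users' channels. The lower-order terms in Theorem 6 are not optimized, and the gap in Corollary 8 remains open.

## Appendix A: Proof of Lemma 1

Users report ratios of their channel entries. Real and imaginary parts are quantized with step $P^{-1/2}$ on $[-\log P,\log P]$, which costs $(1+o(1))\log P$ bits per ratio. The precoders are computed from the quantized ratios. The power constraint is met by a common scaling in each slot.

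We check below that, with exact ratios, the desired streams are almost surely linearly independent of each other and of the interference over a block of fixed length. For almost every channel, quantization then adds leakage of bounded power. Zero-forcing reception therefore gives each stream $\log P-O(1)$ bits per block. Gaussian coding across blocks and Fatou's lemma give the stated DoF.

(a) Use $K'$ cells with $K'$ antennas each. Each user reports $K'-1$ ratios for each of its $K'-1$ interfering links. Each base station chooses a beam that nulls the reported directions. This beam is independent of the desired channel, so its gain is almost surely nonzero.

(b) Use $K'$ cells with $R$ antennas each. Each user normalizes by one interfering coefficient and reports the remaining $(K'-1)R-1$. Let $\gamma$ be the total number of reported ratios, and let $\mathcal M_e$ be the set of monomials in them with all exponents below $e$. Evaluating a monomial over $Re^\gamma+(e+1)^\gamma$ slots gives a column vector. Every antenna sends $e^\gamma$ streams along $\mathcal M_e$.

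At each user the interference lies in the span of $\mathcal M_{e+1}$. The desired columns are $\mathcal M_e$ times the $R$ normalized desired coefficients. Together these are distinct monomials in variables that have a joint density and are independent across slots. The square matrix they form is therefore almost surely invertible. As $e\to\infty$, each user obtains $R/(R+1)$ DoF.

(c) Use $M$ antennas, and let each user report its $M-1$ ratios. Put $\gamma=(K-1)(M-1)$. Let $\mathcal M_{k,e}$ consist of the monomials, with exponents below $e$, in the ratios of the users other than $k$. Multiply each by a variable $\pi_k$ whose values over the block are fixed generically. Every antenna sends $e^\gamma$ streams to user $k$ along $\mathcal M_{k,e}$.

At user $l$ the interference lies in the span of the sets $\mathcal M_{k,e+1}$ with $k\ne l$. The desired columns are $\mathcal M_{l,e}$ times $1$ and times each of that user's own ratios. These are again distinct monomials, so $Me^\gamma+(K-1)(e+1)^\gamma$ slots suffice. Let $e\to\infty$. ∎

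## Appendix B: Proofs of Lemmas 2–4

**Lemma 2.** Drop the index on $s$. The variable $y_k-[s]_0$ has bounded power and contains the independent noise $z_k$. Hence $I(W_k;y_k|[s]_0,C)=O(n)$. Since $H([s]_0)\lesssim\Omega$, Fano's inequality gives the first two claims.

Choose $\mathcal A_k$ within one bit of the infimum, over all random upper sets, of

$$H(s_{\mathcal A}|W_k,C)-(1-\kappa)\lambda\,\mathbb E|\mathcal A|.$$

Comparing with $\mathcal A'$ gives (2), because $s_{\mathcal A'}$ is a function of $s_{\mathcal A_k}$ and a label. Comparing with the set of all positions gives

$$H([s]_0|s_{\mathcal A_k},W_k,C)\ge(1-\kappa)\lambda\,\mathbb E|J_k|-1 .$$

Also $H([s]_0|s_{\mathcal A_k},C)\le\lambda\,\mathbb E|J_k|$. Therefore $I(W_k;[s]_0|s_{\mathcal A_k},C)\le\kappa\Omega+1$, and (1) follows. ∎

**Lemma 3.** Let $\Phi^*(\theta)=\sup_u\Phi_k(u,\theta)$. Testing $u^{k,m}$ at $\theta_{m-1}$ gives

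$$\Phi^*(\theta_{m-1})\ge\Phi^*(\theta_m)-1+\frac\lambda r\,\mathbb E\sum_{p\in\mathcal S_{k,m}}w(p).$$

Sum over $m$. Taking $u=0$ shows that $\Phi^*(\theta_{r^2})\gtrsim0$. The Gaussian density is bounded by one, so $H([\mathbf h_k]_{-q})\ge L\Omega$. Hence every $u$ satisfies

$$H([\mathbf h_k]_{-u}|F_k)\ge H([\mathbf h_k]_{-q}|F_k)-L\lambda(nq-\mathbb E|u|)\ge L\lambda\,\mathbb E|u|-I(\mathbf h_k;F_k).$$

Thus $\Phi^*(0)\le I(\mathbf h_k;F_k)$, which proves the lemma. ∎

**Lemma 4.** For each user, assign each base station to a group uniformly and independently. A given set of $g$ helpers misses a given base station with probability at most $e^{-g/r}$, independently across base stations. The probability that some $g$ helpers miss some $g$ base stations is at most $(rK)^gK^ge^{-g^2/r}<1$. ∎

## Appendix C: Proof of Theorem 5

We use the following *collision identity* twice. Let $\alpha$ take finitely many values, and let $Y$ be a discrete function of $(\alpha,\gamma,\zeta)$. Let $\alpha'$ be a conditionally independent copy of $\alpha$ given $(Y,\gamma,\zeta)$. Then $\alpha'$ produces the same $Y$, and

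$$H(Y|\gamma,\zeta)=I(\alpha;\alpha'|\zeta)+I(\gamma;\alpha,\alpha'|\zeta)-2I(\gamma;\alpha|\zeta).\tag{5}$$

Indeed, $H(Y|\gamma,\zeta)=I(\alpha;\alpha'|\gamma,\zeta)$, and (5) follows by expanding $I(\alpha';\alpha,\gamma|\zeta)$ in two ways. Moreover, if $T$ can be computed from either $\alpha$ or $\alpha'$, together with $\zeta$ and labels, then (F1) gives

$$I(\alpha;\alpha'|\zeta)\gtrsim H(T|\zeta).\tag{6}$$

**Setup.** Write $\mathbf h=\mathbf h_k$, $s=s_k$, $J=J_k$, $u=u^{k,m}$ and $\theta=\theta_m$. The boundary of $\mathcal V$ is $a=J+u$. We suppress $t$ in statements about one slot.

Discard the at most $r$ helpers in $\mathcal I$ that belong to user $k$, and call the rest *real*. For a real helper, let $a_i\ge a$ be the boundary of $\mathcal A_i\cap\mathcal V$.

Introduce $gN_t+r+rK$ *auxiliary* helpers. They cover all antennas and have $\mathcal{CN}(0,\mathbf I)$ vectors that are independent of everything else. In slot $t$, the first $f=gN_t+r+\eta_t$ of them are switched on and have $a_i=a$. The others have $a_i=q$. For $a\le\ell<q$, the definition of $\eta_t$ gives

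$$\#\{\text{real }i:a_i\le\ell\}+f\ge\theta w(t,\ell)+gN_t.\tag{7}$$

Let $S$ be the label that collects all boundaries, and let $\Lambda$ collect the vectors of the real and auxiliary helpers. The covered entries of $\Lambda$ are independent $\mathcal{CN}(0,1)$ variables, and *$\Lambda$ is independent of $(\mathbf h,F_k)$*. Here we use that the feedback encoders are separate.

Write $\mathbf h=\hat{\mathbf h}+Q^{-u}\boldsymbol\xi$ with $\hat{\mathbf h}=Q^{-u}[\mathbf h]_{-u}$, and put $\bar{\boldsymbol\xi}=Q^{a-q}[\boldsymbol\xi]_{a-q}$. Using fresh independent random digits, draw a dither $\omega_i$ whose real and imaginary parts are uniform on $Q^{a-q}\{0,\dots,Q^{q-a_i}-1\}$. Thus $\|\omega_i\|_\infty<Q^{a-a_i}$. Define the dithered channel

$$\Xi=\Big[\bar{\boldsymbol\xi}+\sum_i\omega_i\mathbf v_i\Big]_{a-q}.$$

**Step 1: The dithered channel is nearly uniform.** With $\zeta=(\hat{\mathbf h},F_k,S)$, we show that

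$$H(\Xi|\Lambda,\zeta)\gtrsim L\lambda\,\mathbb E|\mathcal V|.\tag{8}$$

Apply (5) with $\alpha=(\bar{\boldsymbol\xi},\omega)$, $\gamma=\Lambda$ and $Y=\Xi$. The last term of (5) is $O(n)$ by (F3). The two copies satisfy

$$\Big\|\bar{\boldsymbol\xi}-\bar{\boldsymbol\xi}'+\sum_i(\omega_i-\omega_i')\mathbf v_i\Big\|_\infty\le Q^{a-q}.\tag{9}$$

In each slot, define the following levels.

- $\ell_i$ is the largest integer in $[a_i,q]$ with $\|\omega_i-\omega_i'\|_\infty\le Q^{a-\ell_i}$.
- $\sigma_\nu$ is the least $\ell_i$ among the helpers that cover antenna $\nu$.
- $\tau_0$ is the least $\ell_i$ among the switched-on auxiliary helpers.
- $\tau$ is the smaller of $\tau_0$ and the $g$th smallest $\ell_i$ among the real helpers. If there are fewer than $g$ real helpers, then $\tau=\tau_0$.

If $\sigma_\nu<q$, some helper $i$ covering $\nu$ has $|\omega_i-\omega_i'|>Q^{a-\sigma_\nu-1}$. Given $\alpha$, $\alpha'$ and the other helpers' entries on antenna $\nu$ at level $-q$, relation (9) locates $v_{i\nu}$ to within a constant times $Q^{\sigma_\nu+1-q}$. This saves $\lambda(q-\sigma_\nu-1)-O(1)$ bits in describing $[\Lambda]_{-q}$. Given $\zeta$ alone, $[\Lambda]_{-q}$ has entropy $q\lambda$ per covered entry and slot, up to a total of $O(n)$. Hence

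$$I(\Lambda;\alpha,\alpha'|\zeta)\gtrsim\lambda\,\mathbb E\sum_{t,\nu}(q-\sigma_\nu).\tag{10}$$

By (9) and (F2), the variables $[\xi_\nu]_{a-\sigma_\nu}$ and $[\omega_i]_{a-\ell_i}$ are common to both copies up to labels. The dither is uniform and independent of $\bar{\boldsymbol\xi}$ given $\zeta$. Therefore (6) gives

$$I(\alpha;\alpha'|\zeta)\gtrsim H([\boldsymbol\xi]_{a-\tau}|\zeta)-\lambda\,\mathbb E\sum_{t,\nu}(\tau-\sigma_\nu)^++\lambda\,\mathbb E\sum_{t,i}(\ell_i-a_i).\tag{11}$$

Now compare the near-maximizer $u$ in (3) with the competitor $u+\tau-a$. This gives

$$H([\boldsymbol\xi]_{a-\tau}|\zeta)\gtrsim\lambda\,\mathbb E\sum_t\Big(L(\tau-a)-\theta\sum_{\ell=a}^{\tau-1}w(t,\ell)\Big).\tag{12}$$

Insert (10)–(12) in (5) and use $(q-\sigma_\nu)-(\tau-\sigma_\nu)^+=q-\tau-(\sigma_\nu-\tau)^+$. Claim (8) then follows if, in every slot,

$$\sum_i(\ell_i-a_i)\ge\theta\sum_{\ell=a}^{\tau-1}w(t,\ell)+\sum_\nu(\sigma_\nu-\tau)^+.\tag{13}$$

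Every $\sigma_\nu$ is at most $\tau_0$. If $\tau<\tau_0$, then $g$ real helpers have $\ell_i\le\tau$, and by Lemma 4 they cover all but at most $gN_t$ antennas. So the last sum in (13) is at most $gN_t(\tau_0-\tau)$.

Fewer than $g$ real helpers have $\ell_i<\tau$. So the left side of (13) is at least

$$\sum_{\ell=a}^{\tau-1}\big(\#\{\text{real }i:a_i\le\ell\}-g+f\big)+f(\tau_0-\tau).$$

Together with (7) and $f\ge gN_t$, this proves (13).

**Step 2: Inputs with the same outputs are close.** Let $\Gamma$ consist of $F$, $W_k$, the channels of the other users, $\Lambda$, $\hat{\mathbf h}$, $S$, $[\mathbf x]_q$ and all the helper outputs $[s_i]_{a_i}$.

Apply (5) with $\alpha=W$, $\gamma=\mathbf h$, $Y=[s]_J$ and conditioning variable $\Gamma$. Draw the copy $W'$ independently of the dither digits. By (F3), $I(\mathbf h;W|\Gamma)=O(n)$.

Let $\mathbf x'$ be the input produced by $(W',F)$, and put $\boldsymbol\Delta=\mathbf x-\mathbf x'$. In every slot,

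$$\|\boldsymbol\Delta\|_\infty\le Q^q,\qquad\|\mathbf h^T\boldsymbol\Delta\|_\infty\le Q^J,\qquad\|\mathbf v_i^T\boldsymbol\Delta\|_\infty\le Q^{a_i}.$$

These bounds and $\|\omega_i\|_\infty<Q^{a-a_i}$ imply, for a constant $c$, that

$$\big|Q^u\hat{\mathbf h}^T\boldsymbol\Delta+Q^{a-q}\,\Xi^T\boldsymbol\Delta\big|\le cQ^a.\tag{14}$$

Let $\sigma$ be the least integer $\sigma\ge a$ with $\|\boldsymbol\Delta\|_\infty\le Q^\sigma$. If $\sigma>a$, some entry of $\boldsymbol\Delta$ exceeds $Q^{\sigma-1}$ in modulus. Then (14) locates the corresponding entry of $\Xi$, given the others, to within a constant times $Q^{q-\sigma+1}$. Each entry of $\Xi$ otherwise takes $\lambda(q-a)+O(1)$ bits on average. Hence

$$H(\Xi|W,W',\Gamma)\lesssim L\lambda\,\mathbb E|\mathcal V|-\lambda\,\mathbb E|\sigma-a|.$$

Given $(F_k,\Lambda)$, the channel $\mathbf h$ and the dither digits are independent of $W$, $F$ and the other users' channels. So (F3) and (8) give $H(\Xi|\Gamma)\gtrsim L\lambda\,\mathbb E|\mathcal V|$. By data processing,

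$$I(\mathbf h;W,W'|\Gamma)\ge I(\Xi;W,W'|\Gamma)\gtrsim\lambda\,\mathbb E|\sigma-a|.$$

Next, $\hat{\mathbf h}^T\boldsymbol\Delta=\mathbf h^T\boldsymbol\Delta-Q^{-u}\boldsymbol\xi^T\boldsymbol\Delta$ is at most a constant times $Q^{\sigma-u}$ in modulus. Thus $T=([\mathbf x]_\sigma,[\hat{\mathbf h}^T\mathbf x]_{\sigma-u})$ is common to both copies up to labels. From (5) and (6),

$$H([s]_J|\mathbf h,\Gamma)\gtrsim H(T|\Gamma)+\lambda\,\mathbb E|\sigma-a|.\tag{15}$$

The variables $(T,\mathbf h,\Gamma)$ determine $[s]_{\sigma-u}$ up to a label. Hence (15) implies

$$H([s]_J\,|\,[s]_{\sigma-u},\mathbf h,\Gamma)\gtrsim\lambda\,\mathbb E|\sigma-a|.$$

Now $(\mathbf h,\Gamma)$ determines $(W_k,C)$, and $(\sigma-u)-J=\sigma-a$. Applying (2) with boundary $\sigma-u$ bounds the same entropy above by $(1-\kappa)\lambda\,\mathbb E|\sigma-a|$, up to $\lesssim$. Therefore $\kappa\lambda\,\mathbb E|\sigma-a|\lesssim0$, that is, $\lambda\,\mathbb E|\sigma-a|\preceq0$.

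Relation (15) also gives $H(T|\Gamma)\lesssim\Omega$. It follows that

$$H(\mathbf x_{\mathcal V}|\Gamma)\lesssim H(T|\Gamma)+L\lambda\,\mathbb E|\sigma-a|\preceq\Omega .$$

It remains to pay for the parts of $\Gamma$ that are not given in the theorem. The auxiliary vectors are independent of everything else and cost nothing. Up to $\lesssim$, their outputs cost at most $(gN_t+r+\bar\eta)\Omega$, and $W_k$ costs at most $\Omega$. The remaining parts are functions of $C$, the given outputs and labels. ∎

## Appendix D: Proof of Theorem 6

**Step 1: Choosing the positions to reveal.** Draw $r^2$ *probe* users uniformly with replacement. Let $\mathcal U_m$ be the union of the sets $\mathcal V_{k,m'}$ over all probes $k$ and all $1\le m'\le m$, with $\mathcal U_0=\emptyset$. Put

$$\vartheta(p)=\tfrac1r\,\#\{m\in\{1,\dots,r^2\}:p\notin\mathcal U_m\}.$$

Suppose that $p$ is exposed for $v$ users at index $m$. It is then shielded for $w(p)-v$ users. Over the draw of the probes,

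$$v\Pr(p\notin\mathcal U_m)\le v(1-v/K)^{r^2}\le K/r^2 .$$

Thus $w(p)^2\Pr(p\notin\mathcal U_m)\le w(p)(w(p)-v)+K^2/r^2$. Sum over $p$ and $m$, and apply Lemma 3 to every user. Some fixed choice of probes then satisfies

$$\lambda\,\mathbb E\sum_p\vartheta(p)w(p)^2\lesssim\sum_kI(\mathbf h_k;F_k)+\frac{K^2\Omega}r.\tag{16}$$

**Step 2: The cost of revealing.** Let $W_{kG}=(W_{kj})_{j\in G}$, and define

$$E_m=H(\mathbf x_{\mathcal U_m}|\mathbf x_{\mathcal U_{m-1}},C),\qquad\rho_{k,m}=H(s_{k,\mathcal A_k\cap\mathcal U_m}|\mathbf x_{\mathcal U_{m-1}},W_k,C),$$

$$\rho_m=\sum_k\rho_{k,m},\qquad\mu_m=\sum_{(k,G)}I(W_{kG};\mathbf x_{\mathcal U_m}|\mathbf x_{\mathcal U_{m-1}},C).$$

The chain rule gives $\sum_m\mu_m\lesssim H(W)\lesssim K\Omega$. For a helper $i=(k,G)$, we claim that

$$H(s_{i,\mathcal A_k\cap\mathcal U_m}|\mathbf x_{\mathcal U_{m-1}},C)\lesssim\rho_{k,m}+I(W_{kG};\mathbf x_{\mathcal U_m}|\mathbf x_{\mathcal U_{m-1}},C).\tag{17}$$

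Conditioning the left side on $W_{kG}$ lowers it by at most the second term on the right. Since no data are shared, (F3) allows us to condition also on all messages held outside $G$. After that, $W_k$ and $s_k-s_i$ are known, and (F2) gives (17).

Form $\mathcal I$ by including each of the $rK$ helpers independently with probability $\theta_m/r\le1$. Fix the listening sets and a slot. As $\ell$ increases, the listener sets are nested. The number of selected listeners minus $\theta_mw(t,\ell)$ is therefore a martingale, with variance at most $rK/4$. Doob's $L^2$ inequality shows that $\bar\eta$ has mean at most $\sqrt{rK}+1$.

The variable $\mathbf x_{\mathcal U_m}$ is determined by $\mathbf x_{\mathcal U_{m-1}}$, labels, and the variables $\mathbf x_{\mathcal V_{k,m}}$ of the probes. Reveal $s_{i,\mathcal A_i\cap\mathcal U_m}$ for all $i\in\mathcal I$, and apply Theorem 5 to each probe. The quantities in (17) do not depend on $\mathcal I$, so averaging over $\mathcal I$ gives

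$$E_m\preceq\theta_m\rho_m+\frac{\theta_m}r\mu_m+c_0\Omega,\qquad c_0=r^2\big(gN_t+r+3+\sqrt{rK}\big).\tag{18}$$

**Step 3: Bounding the rate.** Fix $m\in\{0,\dots,r^2\}$. By (1),

$$H(W_k)\preceq I(W_k;\mathbf x_{\mathcal U_m}|C)+I(W_k;s_{k,\mathcal A_k}|\mathbf x_{\mathcal U_m},C).$$

The messages are independent, so the first terms sum over $k$ to at most $H(\mathbf x_{\mathcal U_m}|C)\lesssim\sum_{m'\le m}E_{m'}$. For the second term, (F2) gives

$$H(s_{k,\mathcal A_k}|\mathbf x_{\mathcal U_m},C)\lesssim\lambda\,\mathbb E|\mathcal A_k\setminus\mathcal U_m|.$$

Apply the chain rule along the sets $\mathcal A_k\cap\mathcal U_{m'}$, conditioning the term with index $m'$ on $\mathbf x_{\mathcal U_{m'-1}}$. This gives

$$H(s_{k,\mathcal A_k}|\mathbf x_{\mathcal U_m},W_k,C)\gtrsim\sum_{m'>m}\rho_{k,m'}.$$

Combining these bounds,

$$H(W)\preceq\sum_{m'\le m}E_{m'}-\sum_{m'>m}\rho_{m'}+\lambda\,\mathbb E\sum_{p\notin\mathcal U_m}w(p).\tag{19}$$

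Average (19) over a random $m$ with $\Pr(m\ge m')=1/(1+\theta_{m'})$, and insert (18). All the terms $\rho_{m'}$ cancel.

A position that first appears in $\mathcal U_{m'}$ has $\theta_{m'}=\vartheta+1/r$. It lies outside $\mathcal U_m$ with probability $\theta_{m'}/(1+\theta_{m'})$. A position that never appears has $\vartheta=r$. In both cases the probability of lying outside $\mathcal U_m$ is at most $\vartheta/(1+\vartheta)+1/r$. Hence

$$H(W)\preceq\lambda\,\mathbb E\sum_p\frac{w(p)\vartheta(p)}{1+\vartheta(p)}+\Big(\frac{2K}r+r^2c_0\Big)\Omega .\tag{20}$$

**Step 4: Optimizing.** For $x=w/K\in[0,1]$ and $b=\vartheta x^2$, we have $x\vartheta/(1+\vartheta)\le\psi(b)$. For $b\le1$, this follows from $1+\vartheta\ge2\sqrt\vartheta$. For $b\ge1$, it reduces to $(1-x)(b-x)\ge0$.

Apply Jensen's inequality to $\psi$ in (20), and use (16). Divide by $\Omega$, let $P\to\infty$, and then let $q\to\infty$. ∎

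## Appendix E: Proof of Theorem 9

Sufficiency is Lemma 1(a). For necessity, suppose that $(B,K-\epsilon)$ is achievable. By Lemma 2, every user has $H(W_l)\gtrsim(1-\epsilon)\Omega$. Conditioning on all messages other than $W_j$ gives, for $l\ne j$,

$$H([\mathbf h_{lj}^T\mathbf x_j]_0|C)\lesssim H([s_l]_0|W_l,C)\lesssim\epsilon\Omega,\qquad H([\mathbf h_{jj}^T\mathbf x_j]_0|C)\gtrsim(1-\epsilon)\Omega.\tag{21}$$

Fix $k\ne j$ and write $\mathbf c=\mathbf h_{kj}$. In each slot, form a basis $\mathbf V=(\mathbf v_1,\dots,\mathbf v_{N_t})$ as follows. The first $K-2$ vectors are the channels $\mathbf h_{lj}$ with $l\notin\{j,k\}$. The next is $\mathbf v_{K-1}=\mathbf h_{jj}$. The rest are independent auxiliary Gaussian vectors. This basis is exchangeable and independent of $(\mathbf c,F_k)$.

Write $\mathbf c=\sum_m\alpha_m\mathbf v_m$, and set

$$d_m=\Omega-H\big([\alpha_m]_{-q}\,\big|\,([\alpha_{m'}]_{-q})_{m'>m},\mathbf V,F_k\big).$$

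Both $\log(1+\|\mathbf V\|)$ and $\log(1+\|\mathbf V^{-1}\|)$ have finite means. So (F2) gives $d_m\gtrsim0$ and $\sum_md_m\lesssim I(\mathbf c;F_k)$. Removing the conditioning on $\alpha_{m+1}$ and swapping $\mathbf v_m$ with $\mathbf v_{m+1}$ shows that $d_m\ge d_{m+1}$. Hence

$$d_{K-1}\lesssim\frac{I(\mathbf c;F_k)}{K-1}.\tag{22}$$

Draw $\mathbf c'$ from the law of $\mathbf c$ given $\mathbf V$, $F_k$ and $([\alpha_m]_{-q})_{m\ge K}$, conditionally independently of everything else. Then $(\mathbf c',F,W)$ has the same law as $(\mathbf c,F,W)$. The first bound in (21) therefore holds for $\mathbf c'$ as well, when $\mathbf c'$ is added to the conditioning.

Let $\mu_m=\alpha_m-\alpha_m'$. Let $u_t$ be the largest integer in $[0,q]$ with $|\mu_{K-1}(t)|\le Q^{-u_t}$, or zero if there is none. Describing $\alpha'_{K-1}$ from $\alpha_{K-1}$ shows that $\Omega-d_{K-1}\lesssim\Omega-\lambda\,\mathbb E|u|$. Thus $\lambda\,\mathbb E|u|\lesssim d_{K-1}$. Next,

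$$\mu_{K-1}\mathbf h_{jj}^T\mathbf x_j=\mathbf c^T\mathbf x_j-\mathbf c'^T\mathbf x_j-\sum_{m<K-1}\mu_m\mathbf v_m^T\mathbf x_j-\sum_{m\ge K}\mu_m\mathbf v_m^T\mathbf x_j .$$

At level zero the last sum is a label, since $\|\mu_m\|_\infty\le Q^{-q}$ for $m\ge K$. The other terms involve $K$ interference signals, each with entropy $\lesssim\epsilon\Omega$. Given these signals and the channel vectors, $\mathbf h_{jj}^T\mathbf x_j$ is known at level $\min(u+1,q)$ up to a label. From (21) and (22),

$$(1-\epsilon)\Omega\lesssim K\epsilon\Omega+\frac{I(\mathbf h_{kj};F_k)}{K-1}.$$

The links are independent, so $\sum_jI(\mathbf h_{kj};F_k)\le I(\mathbf h_k;F_k)$. Sum over the $K(K-1)$ interfering links, let $P\to\infty$, and then let $q\to\infty$. This gives $B\ge K(K-1)^2(1-(K+1)\epsilon)$. Letting $\epsilon\to0$ completes the proof. ∎
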